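# The M-harmonic Dirichlet norm is a Hilbert–Schmidt norm: a short proof of Möbius invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Youssfi proved that the Dirichlet space of M-harmonic functions on the complex ball, and its semi-inner product, are Möbius invariant. We show that the seminorm is exactly the Hilbert–Schmidt norm of a weighted matrix of Taylor coefficients, and that a Möbius map conjugates this matrix by a unitary operator. This gives a short proof of their theorem that uses no analytic continuation, no intertwining operators and no approximation by functions smooth up to the boundary.

## 1. The theorem

Let $B$ be the unit ball of $\mathbb C^n$, $n\ge2$, and let $S$ be its boundary. Write $\|\cdot\|_S$ for the $L^2$ norm with respect to normalized surface measure. Put $\Delta=\sum_i\partial_i\bar\partial_i$ and $(x)_m=x(x+1)\cdots(x+m-1)$. Let $H^{pq}$ be the space of harmonic polynomials of bidegree $(p,q)$ in $(z,\bar z)$. A function $f$ on $B$ is *M-harmonic* if
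$$\sum_{i,k}(\delta_{ik}-z_i\bar z_k)\,\partial_i\bar\partial_kf=0 .$$

We use three standard facts. The first two underlie the definition of the space.

**(F1)** The spaces $H^{pq}$ give an orthogonal decomposition of $L^2(S)$. Every polynomial of bidegree $(k,l)$ is a sum $\sum_j|z|^{2j}g_j$ with $g_j\in H^{k-j,l-j}$. See [Ru, Ch. 12] and [ABR, Ch. 5].

**(F2)** An M-harmonic function $f$ is real-analytic. There are unique $h_{pq}\in H^{pq}$ such that, in $L^2$ of each sphere $|z|=r<1$,
$$f=\sum_{p,q\ge0}f_{pq},\qquad f_{pq}(z)=y_{pq}(|z|^2)\,h_{pq}(z),\qquad y_{pq}(t)=\frac{{}_2F_1(p,q;n+p+q;t)}{{}_2F_1(p,q;n+p+q;1)} .$$
See [Fo] and [ABC, §2]. Note that $f_{pq}=h_{pq}$ on $S$, and that $y_{pq}=1$ if $pq=0$.

**(F3)** Composition with $\phi\in\operatorname{Aut}(B)$ preserves M-harmonicity. If $a=\phi^{-1}(0)$, then
$$1-\langle\phi(z),\phi(w)\rangle=\frac{(1-\langle a,a\rangle)(1-\langle z,w\rangle)}{(1-\langle z,a\rangle)(1-\langle a,w\rangle)} .$$
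See [Ru, §§2.2 and 4.1].

The *M-harmonic Dirichlet space* $\mathcal M_{\circ\circ}$ consists of the M-harmonic $f$ for which
$$\|f\|_{\circ\circ}^2=\sum_{p,q\ge1}\lambda_{pq}\|h_{pq}\|_S^2,\qquad \lambda_{pq}=\frac{(p)_n(q)_n}{\Gamma(n)^2},\tag{1}$$
is finite. The associated semi-inner product is denoted $\langle\cdot,\cdot\rangle_{\circ\circ}$.

**Theorem** ([EY, Corollary 10 and Theorem 15]). *If $f,g\in\mathcal M_{\circ\circ}$ and $\phi\in\operatorname{Aut}(B)$, then $f\circ\phi,\ g\circ\phi\in\mathcal M_{\circ\circ}$ and*
$$\langle f\circ\phi,g\circ\phi\rangle_{\circ\circ}=\langle f,g\rangle_{\circ\circ}.$$

Let $u$ be real-analytic on $B$, with Taylor series $\sum u_{\alpha\beta}z^\alpha\bar z^\beta$ at $0$. Define a matrix $A_u$, indexed by the nonzero multi-indices, by
$$(A_u)_{\beta\alpha}=\sqrt{\omega_\alpha\omega_\beta}\;u_{\alpha\beta},\qquad \omega_\alpha=\frac{\alpha!}{\Gamma(|\alpha|)} .$$
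Its Hilbert–Schmidt norm, possibly infinite, is given by
$$\|A_u\|_{HS}^2=\sum_{\alpha,\beta\ne0}\omega_\alpha\omega_\beta\,|u_{\alpha\beta}|^2 .$$

**Proposition A.** *For every M-harmonic $f$ we have $\|f\|_{\circ\circ}=\|A_f\|_{HS}$ in $[0,\infty]$.*

**Proposition B.** *For every $\phi\in\operatorname{Aut}(B)$ there is a unitary operator $U$ on $\ell^2$ such that $A_{u\circ\phi}=U^*A_uU$ for every real-analytic $u$ on $B$ with $\|A_u\|_{HS}<\infty$.*

**Proof of the Theorem.** If $f\in\mathcal M_{\circ\circ}$, then $f\circ\phi$ is M-harmonic and
$$\|f\circ\phi\|_{\circ\circ}=\|U^*A_fU\|_{HS}=\|A_f\|_{HS}=\|f\|_{\circ\circ}.$$
Polarization gives the statement about inner products. ∎

The two propositions are proved in Sections 3 and 4.

## 2. Earlier proofs, and what is new

**The proof in [EY].** The space is first characterized by $n$-fold complex tangential derivatives. This is used to show that composition with $\phi$ is bounded, which reduces the problem to single components $f_{pq}$. The weighted Bergman products $\langle f\circ\phi,g\circ\phi\rangle_s$ are then continued meromorphically in $s$, using the logarithmic connection formula for ${}_2F_1$. Finally, the leading coefficient at a double pole is differentiated along a family of automorphisms.

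**Proofs on the boundary.** Up to a constant, the $\lambda_{pq}$ are the eigenvalues of the intertwining operator at the end of the complementary series of $SU(n,1)$. See [BFM, (0.5)] with $d\to Q$; their $n+1$ is our $n$. For smooth boundary data, invariance therefore also follows from older work, by any of three routes:

- computing the Lie algebra action between neighbouring spaces $H^{pq}$ [JW, BÓØ];
- diagonalizing a family of intertwining operators and passing to the endpoint of the family [GKM, BFM];
- proving the covariance of a differential operator of order $2n$ on $S$ and finding its spectrum [Gr, GG].

To obtain the Theorem from any of these, one must still pass from regular boundary data to all of $\mathcal M_{\circ\circ}$.

**What is new.** The new points are Proposition A, which I have not found in the literature, and the resulting proof. The group never has to act on spherical harmonics, on a boundary measure or on a higher-order operator. It enters only through (F3). All $f$ are treated at once, so invariance of the space and of the inner product come from the same equality. The conclusion is also stronger: every singular value of $A_f$ is a Möbius invariant of $f$.

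**Borrowed ideas.** The lemma on the Fischer inner product in Section 3 is classical; compare [ABR, Ch. 5]. Identity (5) is a form of the known invariance of the holomorphic Dirichlet space [Zhu, §6.4]. Both are proved here.

The closest precedent for Proposition A is the embedding of a complementary series into $\mathcal H_\nu\otimes\overline{\mathcal H_\nu}$, where $\mathcal H_\nu$ has reproducing kernel $(1-\langle z,w\rangle)^{-\nu}$ and $0<\nu<n/2$; see [vDH] and [SZ, §4]. Proposition A is an explicit analogue at $\nu=0$. No result of those papers is used.

## 3. Proof of Proposition A

Give the polynomials in $z,\bar z$ the Fischer inner product, in which monomials are orthogonal and $\|z^\alpha\bar z^\beta\|_F^2=\alpha!\,\beta!$. Multiplication by $z_i$, $\bar z_i$ and $|z|^2$ is adjoint to $\partial_i$, $\bar\partial_i$ and $\Delta$, respectively. If $f_{[k,l]}$ is the part of bidegree $(k,l)$ of the Taylor series of $f$, then by definition
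$$\|A_f\|_{HS}^2=\sum_{k,l\ge1}\frac{\|f_{[k,l]}\|_F^2}{\Gamma(k)\Gamma(l)} .\tag{2}$$

**Lemma.** *If $h\in H^{pq}$, then $\big\||z|^{2j}h\big\|_F^2=j!\,(n)_{p+q+j}\,\|h\|_S^2$. Polynomials of this form with different $j$ are Fischer-orthogonal.*

*Proof.* Put $m=p+q$. The product rule gives
$$\Delta(|z|^{2j}h)=j(n+m+j-1)\,|z|^{2j-2}h .$$
Thus $\Delta^k$ annihilates $|z|^{2j}h$ for $k>j$, which proves the orthogonality. Applying $\Delta^j$ gives
$$\big\||z|^{2j}h\big\|_F^2=j!\,(n+m)_j\,\|h\|_F^2 .$$

It remains to show that $\|h\|_F^2=(n)_m\|h\|_S^2$. This is clear for $m=0$. For $m\ge1$, let $D$ run over the $2n$ operators $\partial_i,\bar\partial_i$. Then
$$\sum_D\|Dh\|_F^2=m\|h\|_F^2,\qquad \sum_D\|Dh\|_S^2=m(n+m-1)\|h\|_S^2 .$$
The first equality follows from Euler's identity. The second is Green's identity $\int_B|\nabla h|^2\,dV=m\int_S|h|^2\,dS$ in polar coordinates, since $|\nabla h|^2=2\sum_D|Dh|^2$ is homogeneous of degree $2m-2$. Each $Dh$ is harmonic and bihomogeneous of total degree $m-1$, so induction finishes the proof. ∎

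Write $y_{pq}(t)=\sum_jc_{pqj}t^j$. Gauss's formula states that
$${}_2F_1(p,q;n+p+q;1)=\frac{\Gamma(n)\Gamma(n+p+q)}{\Gamma(n+p)\Gamma(n+q)} .$$
Hence, for $p,q\ge1$,
$$c_{pqj}=\lambda_{pq}\,\frac{\Gamma(p+j)\Gamma(q+j)}{j!\,(n)_{p+q+j}},\qquad \sum_{j\ge0}c_{pqj}=y_{pq}(1)=1 .\tag{3}$$

By (F1), the Taylor series of $f$ has the form $\sum_{p,q,j}|z|^{2j}g_{pqj}$ with $g_{pqj}\in H^{pq}$. Summed by total degree, it converges uniformly on small spheres. Projecting onto $H^{pq}$ and comparing powers of the radius with (F2) gives $g_{pqj}=c_{pqj}h_{pq}$.

The terms with $pq=0$ occur only for $j=0$, so they do not contribute to (2). By the Lemma and (3),
$$\begin{aligned}
\|A_f\|_{HS}^2
&=\sum_{p,q\ge1}\sum_{j\ge0}c_{pqj}^2\,\frac{j!\,(n)_{p+q+j}}{\Gamma(p+j)\Gamma(q+j)}\,\|h_{pq}\|_S^2\\
&=\sum_{p,q\ge1}\lambda_{pq}\|h_{pq}\|_S^2\sum_{j\ge0}c_{pqj}
=\|f\|_{\circ\circ}^2 .
\end{aligned}$$
All terms are nonnegative, so the rearrangement is valid whether or not the sum is finite. ∎

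## 4. Proof of Proposition B

For $z\in B$ put $e(z)=(z^\alpha/\sqrt{\omega_\alpha})_{\alpha\ne0}$. By the multinomial theorem, $e(z)\in\ell^2$ and
$$\langle e(z),e(w)\rangle=\sum_{m\ge1}\frac{\langle z,w\rangle^m}{m}=-\log(1-\langle z,w\rangle).\tag{4}$$
Let $a=\phi^{-1}(0)$. Taking logarithms in (F3) gives
$$\langle e(\phi(z)),e(\phi(w))\rangle=\langle e(z)-e(a),\,e(w)-e(a)\rangle .$$
The branches agree because both sides are continuous on $B\times B$ and vanish at $(a,a)$.

The vectors $e(z)-e(a)$, $z\in B$, span a dense subspace of $\ell^2$. Indeed, if $x$ is orthogonal to all of them, then the power series $\sum_{\alpha\neq0}\bar x_\alpha z^\alpha/\sqrt{\omega_\alpha}$ is constant, so $x=0$. The same holds for the vectors $e(\phi(z))$, since $\phi$ is onto. The two families have the same inner products, so there is a unitary $U$ with
$$e(\phi(z))=U\big(e(z)-e(a)\big),\qquad z\in B.\tag{5}$$

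Write $u\equiv v$ if $u-v$ is pluriharmonic on $B$, that is, annihilated by every $\partial_i\bar\partial_k$. This relation is preserved by composition with $\phi$.

For a Hilbert–Schmidt matrix $A$, the power series
$$\langle Ae(z),e(w)\rangle=\sum_{\alpha,\beta\ne0}\frac{A_{\beta\alpha}}{\sqrt{\omega_\alpha\omega_\beta}}\,z^\alpha\bar w^\beta$$
converges absolutely on $B\times B$ by Cauchy–Schwarz. So $\langle Ae(z),e(z)\rangle$ is real-analytic on $B$. By the identity theorem, a real-analytic function on $B$ is pluriharmonic exactly when its Taylor coefficients at $0$ with $\alpha,\beta\ne0$ all vanish. Therefore, for real-analytic $u$,
$$u(z)\equiv\langle Ae(z),e(z)\rangle\quad\Longleftrightarrow\quad A_u=A .\tag{6}$$

Now suppose that $A_u$ is Hilbert–Schmidt, and put $A'=U^*A_uU$. By (6) and (5),
$$u(\phi(z))\equiv\big\langle A'(e(z)-e(a)),\,e(z)-e(a)\big\rangle\equiv\langle A'e(z),e(z)\rangle ,$$
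because the three discarded terms are holomorphic, antiholomorphic and constant. By (6) again, $A_{u\circ\phi}=A'$. ∎

This completes the proof of the Theorem.

## Appendix. The other descriptions of the seminorm

Nothing below is used above. We check that (1) agrees with the two other descriptions in [EY], so that the Theorem applies to them without any lemma from that paper. The arguments follow ideas of [EY].

**The limit of Bergman norms.** For $s>-1$, consider the probability measure on $B$ proportional to $(1-|z|^2)^s\,dV$. The squared $L^2$ norm of $f_{pq}$ is $C_{pq}(s)\|h_{pq}\|_S^2$, where
$$C_{pq}(s)=\frac{(s+1)_n}{\Gamma(n)}\int_0^1G(t)(1-t)^s\,dt,\qquad G(t)=t^{n+p+q-1}y_{pq}(t)^2 .$$
We claim that $C_{pq}$ continues analytically to $\operatorname{Re}s>-n-1$, and that
$$\lim_{s\searrow-n-1}(s+n+1)^2C_{pq}(s)=2\lambda_{pq}.$$

If $pq=0$, then $C_{pq}(s)=(n)_{p+q}/(n+s+1)_{p+q}$ and both sides vanish. Otherwise, (3) and Stirling's formula give
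$$c_{pqj}=\Gamma(n)\lambda_{pq}\,j^{-n-1}\big(1+O(1/j)\big).$$
So the derivatives of $y_{pq}$ of order less than $n$ are bounded on $[0,1)$, and
$$y_{pq}^{(n)}(t)=\Gamma(n)\lambda_{pq}\log\frac1{1-t}+O(1).$$
Since $y_{pq}(t)=1+O(1-t)$, Leibniz's rule gives $G^{(n)}(t)=2\Gamma(n)\lambda_{pq}\log\frac1{1-t}+O(1)$. Integrating by parts $n$ times produces no boundary terms and yields
$$C_{pq}(s)=\frac1{\Gamma(n)}\int_0^1G^{(n)}(t)(1-t)^{s+n}\,dt .$$
This provides the continuation. For $\varepsilon=s+n+1>0$ it equals $2\lambda_{pq}\varepsilon^{-2}+O(\varepsilon^{-1})$, which proves the claim.

The factor $2$ comes from squaring $y_{pq}$ and is missing in [EY, Proposition 3]. It does not depend on $p,q$, so it affects neither the space nor the invariance.

**Tangential derivatives** ([EY, Theorem 9]). Let $L$ run over the fields $L_{ik}=\bar z_i\partial_k-\bar z_k\partial_i$, $i\ne k$, and their conjugates. Let $W$ run over all words of length $n$ in these fields, and put $Qf=\sum_{p,q\ge1}f_{pq}$. Then, with constants depending only on $n$,
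$$\sum_W\sup_{0<r<1}\|(WQf)(r\,\cdot)\|_S^2\asymp\|f\|_{\circ\circ}^2 .$$

Each $L$ annihilates $|z|^2$ and commutes with $\Delta$. It maps $H^{pq}$ into $H^{p\mp1,q\pm1}$, which is zero if an index is negative. On $L^2(S)$ the formal adjoint of $L_{ik}$ is $-\bar L_{ik}$. For $h\in H^{pq}$, the product rule gives $-\sum_{i,k}L_{ik}\bar L_{ik}h=2q(p+n-1)h$. Together with the conjugate identity, this shows that for $p+q\ge1$,
$$\sum_L\|Lh\|_S^2=\big(4pq+(2n-2)(p+q)\big)\|h\|_S^2\asymp(p+1)(q+1)\|h\|_S^2 .$$
Each application of a field preserves $p+q$ and changes $p+1$ and $q+1$ by a factor of at most $2$. Iterating gives $\sum_W\|Wh\|_S^2\asymp\lambda_{pq}\|h\|_S^2$ for $p,q\ge1$.

A fixed $W$ sends distinct spaces $H^{pq}$ into orthogonal ones. Since $f(r\,\cdot)$ is smooth, any subseries of its expansion may be differentiated termwise. Hence
$$\|(WQf)(r\,\cdot)\|_S^2=\sum_{p,q\ge1}r^{2(p+q)}y_{pq}(r^2)^2\,\|Wh_{pq}\|_S^2 .$$
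Monotone convergence as $r\nearrow1$ gives the assertion.
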